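\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ii}{\mathcal{I}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\w}{w}
\DeclareMathOperator{\Id}{Id}


\title[A determinantal proof of Segre's bound]{A determinantal proof of Segre's bound for fat points in $\mathbb{P}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fat points, regularity index, generalised Segre's bound, determinantal hypersurfaces}
\subjclass[2020]{Primary: 13D40. Secondary: 14C20, 14M12}

\begin{document}

\begin{abstract}
The generalised Segre's bound for the regularity index of fat points in $\PP^n$ was proved by Ballico, Dumitrescu and Postinghel for $n+3$ points, and by Nagel and Trok for any number of points. We give a short, self-contained proof for any number of points, in any characteristic. The interpolating polynomials are determinants of matrices with prescribed kernel vectors at the points. The proof uses only linear algebra and the density of non-empty Zariski open subsets of an affine space.
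\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field. Consider $s\ge2$ distinct points $p_1,\dots,p_s$ of $\PP^n=\PP^n_K$, with ideals $\mathfrak p_1,\dots,\mathfrak p_s$, and positive integers $m_1,\dots,m_s$. The ideal $\Ii_Z:=\bigcap_i\mathfrak p_i^{m_i}$ defines the scheme of fat points $Z:=\sum_i m_ip_i$. For a linear subspace $L\subseteq\PP^n$ we put $\w_L(Z):=\sum_{p_i\in L}m_i$, and we write $\w(Z)$ when $L=\PP^n$.

The scheme $Z$ imposes independent conditions on forms of degree $d$ exactly when $h^1(\PP^n,\Ii_Z(d))=0$. The first positive degree in which this happens is called the \emph{regularity index} $\reg(Z)$.

\subsection{Segre's bound}
Suppose that the points are in linearly general position and that $m_1$ and $m_2$ are the two largest multiplicities. Then
\begin{equation}\label{segre}
\reg(Z)\le\max\left\{m_1+m_2-1,\left\lfloor\frac{\w(Z)+n-2}{n}\right\rfloor\right\}.
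\end{equation}
For $n=2$ this inequality goes back to Segre \cite{s} in 1961. In 1993, Catalisano, Trung and Valla \cite{ctv} obtained it for all $n$, with equality for points on a rational normal curve.

\subsection{Generalised Segre's bound}
For points in arbitrary position, all linear subspaces have to be taken into account. If $L\subseteq\PP^n$ is a linear subspace of dimension $r\ge1$, let
$$
T(Z,L):=\left\lfloor\frac{\w_L(Z)+r-2}{r}\right\rfloor .
$$
This is the least integer $d$ with $\w_L(Z)\le rd+1$. Trung (see \cite{t}), and independently Fatabbi and Lorenzini \cite{fl}, conjectured the \emph{generalised Segre's bound}
\begin{equation}\label{gensegre}
\reg(Z)\le\max\{T(Z,L):L\subseteq\PP^n,\ \dim L\ge1\}.
\end{equation}

Fatabbi \cite{f} settled the case $n=2$ in 1994. The case $n=3$ followed in 2000 and 2001, in work of Thi\^en \cite{t} and of Fatabbi and Lorenzini \cite{fl}.

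In arbitrary dimension, Benedetti, Fatabbi and Lorenzini \cite{bfl} treated $n+2$ points in 2012. In 2015, Ballico, Dumitrescu and Postinghel \cite[Theorem 2.1]{bdp} proved \eqref{gensegre} for $n+3$ points spanning $\PP^n$, with arbitrary multiplicities.

In 2016, Nagel and Trok \cite[Theorem 5.3]{nt} proved the whole conjecture by means of a new partition theorem for matroids.

In Section \ref{proof} we give a direct proof of \eqref{gensegre}, and hence of \cite[Theorem 2.1]{bdp}. To obtain multiplicity $m$ at a point, we ask a $d\times d$ matrix of polynomials of degree at most one to annihilate $m$ independent vectors there, and we take its determinant. Once the vectors have been chosen, these are linear conditions on each row separately.

In Section \ref{comparison} we compare the argument with those of \cite{bdp} and \cite{nt}, and record which ingredients come from earlier work.

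\section{Generalised Segre's bound for arbitrary points}\label{proof}

This section contains the complete proof of the following statement. The theorem of Ballico, Dumitrescu and Postinghel is the case in which $s=n+3$ and the points span $\PP^n$.

\begin{theorem}\label{main}
Let $p_1,\dots,p_s\in\PP^n$ be distinct points, $s\ge2$, and let $Z=\sum_{i=1}^sm_ip_i$. Then
$$
\reg(Z)\le\max\{T(Z,L):L\subseteq\PP^n,\ \dim L\ge1\}.
$$
\end{theorem}

The proof rests on two lemmas about finite lists of vectors in $V:=K^n$. Repetitions are allowed in these lists. Throughout, $d$ is a positive integer, linear forms are homogeneous, and \emph{general} means ``in a suitable non-empty Zariski open set''.

\begin{lemma}\label{tensors}
Let $v_1,\dots,v_N\in V$ satisfy $\sharp\{a:v_a\in U\}\le d\dim U$ for every vector subspace $U\subseteq V$. Then, for general $t_1,\dots,t_N\in K^d$, the tensors $v_a\otimes t_a\in V\otimes K^d$ are linearly independent.
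\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Independence is an open condition, so suppose for a contradiction that the $N$ tensors are dependent for every choice of the $t_a$. By induction we can choose the $t_a$ so that any $N-1$ of the tensors are independent. Then any $N-1$ of them form a basis of the span $W$ of all $N$.

If we replace one $t_a$ by an arbitrary $t\in K^d$, the tensors remain dependent, so $v_a\otimes t\in W$. Thus $W\supseteq U\otimes K^d$, where $U$ is the span of $v_1,\dots,v_N$. This gives $N-1\ge d\dim U\ge N$, which is absurd.
\end{proof}

\begin{remark}\label{solve}
A row $\rho$ of $d$ linear forms on $V$ is the same thing as a linear functional $v\otimes t\mapsto\rho(v)t$ on $V\otimes K^d$. Therefore, if the tensors $v_a\otimes t_a$ are independent, then for any vectors $c_a\in K^h$ there is an $h\times d$ matrix $A$ of linear forms such that $A(v_a)t_a=c_a$ for all $a$.
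\end{remark}

\begin{lemma}\label{determinant}
Let $k\ge0$ and $N\ge1$ be integers, and let $q_1,\dots,q_N\in V\setminus\{0\}$ satisfy
\begin{equation}\label{count}
\sharp\{a:q_a\in U\}+k\le d\dim U\quad\text{for every vector subspace } U\ne0 \text{ of } V.
\end{equation}
Then for every form $g$ of degree $k$ on $V$ there is a polynomial $f$ of degree at most $d$ such that
\begin{enumerate}
\item[(i)] $f=g+(\text{terms of degree greater than }k)$;
\item[(ii)] $f$ vanishes to order at least $\sharp\{a:q_a=q\}$ at every point $q\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $U=Kq_1$ in \eqref{count} shows that $k<d$. We will use determinants of $d\times d$ matrices
\begin{equation}\label{matrix}
M=\begin{pmatrix}B&C\\ D&\Id_{d-k}+E\end{pmatrix},
\end{equation}
where $B,C,D,E$ are matrices of linear forms and $B$ has size $k\times k$. If $k=0$, the blocks $B,C,D$ are empty and $\det B=1$.

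\medskip

\quad Step (1): one choice of the first $k$ rows.

For each index $b$, the list $q_1,\dots,q_N$ extended by $k$ further copies of $q_b$ satisfies the hypothesis of Lemma \ref{tensors}, by \eqref{count} and because no $q_a$ is zero. Hence there are $t_1,\dots,t_N,e_1,\dots,e_k\in K^d$ such that, for every $b$, the tensors
$$
q_1\otimes t_1,\ \dots,\ q_N\otimes t_N,\ q_b\otimes e_1,\ \dots,\ q_b\otimes e_k
$$
are independent. In particular $e_1,\dots,e_k$ are independent. After applying an automorphism of $K^d$, we may assume that they are the first $k$ standard basis vectors.

Consider the vector space of all $k\times d$ matrices $(B\ \ C)$ of linear forms such that $(B\ \ C)(q_a)\,t_a=0$ for all $a$. By Remark \ref{solve}, for each $b$ it has an element with $B(q_b)=\Id_k$. So for a general element $(B_0\ \ C)$ all the matrices $B_0(q_b)$ are invertible. Fix such an element.

\medskip

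\quad Step (2): the block $B$ can be taken general.

We keep $C$ fixed and let $B$ vary in the space of \emph{all} $k\times k$ matrices of linear forms. Let $y_a\in K^{d-k}$ consist of the last $d-k$ coordinates of $t_a$. Whenever all the $B(q_a)$ are invertible, set
$$
t_a(B):=\begin{pmatrix}-B(q_a)^{-1}C(q_a)\,y_a\\ y_a\end{pmatrix},
\qquad\text{so that}\qquad (B\ \ C)(q_a)\,t_a(B)=0 .
$$
Let $\Omega$ be the set of those $B$ for which all the $B(q_a)$ are invertible and the $N$ tensors $q_a\otimes t_a(B)$ are independent. This set is Zariski open. It contains $B_0$, because $t_a(B_0)=t_a$. Hence $\Omega$ is dense.

\medskip

\quad Step (3): the last $d-k$ rows.

Let $B\in\Omega$. By Remark \ref{solve} we can choose $D$ and $E$ with $(D\ \ E)(q_a)\,t_a(B)=-y_a$ for all $a$. The matrix \eqref{matrix} then satisfies
$$
M(q_a)\,t_a(B)=0\qquad\text{for all }a .
$$
Put $f:=\det M$, a polynomial of degree at most $d$. Expanding by multilinearity in the last $d-k$ rows gives $f=\det B+(\text{terms of degree greater than }k)$.

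Suppose that $q$ occurs $m$ times among the $q_a$. The corresponding $m$ vectors $t_a(B)$ lie in the kernel of $M(q)$, and they are independent because the tensors $q\otimes t_a(B)$ are. Let $P$ be a constant invertible matrix having them as its first $m$ columns. The first $m$ columns of $MP$ vanish at $q$, so $f=\det(MP)/\det P$ vanishes to order at least $m$ at $q$. This proves the lemma for $g=\det B$ with $B\in\Omega$.

Finally, the forms $g$ for which the lemma holds constitute a vector subspace, hence a closed subset, of the space of forms of degree $k$. Since $\Omega$ is dense, this subspace contains $\det B$ for every $B$. Taking $B$ diagonal, we see that it contains all monomials of degree $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be the maximum of the numbers $T(Z,L)$. Then
\begin{equation}\label{weights}
\w_L(Z)\le d\dim L+1\qquad\text{whenever }\dim L\ge1 .
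\end{equation}
The line through $p_1$ and $p_2$ shows that $d\ge1$. Choose an affine chart $K^n\subset\PP^n$ containing all the points, and let $\mathfrak m_j\subset K[x]:=K[x_1,\dots,x_n]$ be the maximal ideal of $p_j$. The vanishing of $h^1(\PP^n,\Ii_Z(d))$ means that the natural map
\begin{equation}\label{evaluation}
K[x]_{\le d}\longrightarrow\bigoplus_{j=1}^sK[x]/\mathfrak m_j^{m_j}
\end{equation}
is surjective. We fix $i$ and show that the image contains the $i$-th summand.

Translate $p_i$ to the origin of $V=K^n$. Let $q_1,\dots,q_N$ be the list of the points $p_j$ with $j\ne i$, each repeated $m_j$ times. If $U\ne0$ is a vector subspace of $V$, its projective closure $L$ contains $p_i$, and \eqref{weights} reads
$$
\sharp\{a:q_a\in U\}+m_i\le d\dim U+1 .
$$
So \eqref{count} holds for $0\le k\le m_i-1$. For each monomial $g$ of degree less than $m_i$, let $f_g$ be the polynomial given by Lemma \ref{determinant}. By (ii), $f_g$ maps to zero in every summand of \eqref{evaluation} with $j\ne i$. By (i), the classes of the $f_g$ in $K[x]/\mathfrak m_i^{m_i}$ are obtained from the monomial basis, ordered by degree, by a unitriangular matrix. Hence they span the $i$-th summand.
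\end{proof}

\section{Comparison with the proofs from \cite{bdp} and \cite{nt}}\label{comparison}

\subsection{Case $s=n+3$}
The proof in \cite{bdp} is an induction on $n$ and $\w(Z)$ through residual exact sequences. It quotes \eqref{segre} for points in linearly general position and divides the remaining configurations into cases. Some of these require degenerations or restriction to a canonical curve of genus $5$, and two initial cases are checked by computer. In Section \ref{proof} the position of the points enters only through \eqref{count}, so all configurations are treated at once.

\subsection{Case of arbitrary $s$}
Nagel and Trok \cite{nt} argue by induction on the number of points and on the multiplicity of one point $p$, and they interpolate with products of linear forms. The other points must then be distributed among hyperplanes, and this must be done in enough ways for the products of the factors through $p$ to generate a power of the ideal of $p$. This is the purpose of their partition theorem \cite[Section 2]{nt}. Its proof uses the matroid induced by a submodular function, an estimate for the rank of that matroid, and repeated applications of the partition theorem of Edmonds and Fulkerson \cite{ef}.

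Products of linear forms are determinants of diagonal matrices. With full matrices no partition has to be found. The block $B$, whose determinant is the initial form at $p$, can be moved freely, since the kernel vectors move with it. Thus Step (2) of Lemma \ref{determinant} takes the place of the partition theorem, and neither matroid theory nor residual schemes are needed.

\begin{example}
Let $Z=2p+q_1+q_2+q_3\subset\PP^2$, where $p=(0,0)$, $q_1=(1,0)$, $q_2=(0,1)$ and $q_3=(1,1)$. Here $d=2$. Take $k=1$, $C=x_1$, all $y_a=1$, and $B=\alpha x_1+\beta x_2$ with $\alpha\beta(\alpha+\beta)\ne0$. The vectors $t_a(B)$ are $(-1/\alpha,1)$, $(0,1)$ and $(-1/(\alpha+\beta),1)$. One solution of the linear system in Step (3) gives
$$
f=\det\begin{pmatrix}\alpha x_1+\beta x_2&x_1\\ \alpha(x_1-x_2)&1-x_2\end{pmatrix}
=\alpha x_1(1-x_1)+\beta x_2(1-x_2).
$$
This is the conic through the four points whose tangent line at $p$ is $B=0$.
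\end{example}

\subsection{Ingredients from earlier work}
The reduction to one monomial at one point, used in the proof of Theorem \ref{main}, is that of \cite[Lemmas 1 and 3]{ctv}. Encoding multiplicities by repeated vectors, appending extra copies of a vector, and the inequality \eqref{count} all appear in \cite[Sections 4 and 5]{nt}.

Lemma \ref{tensors} is known, and its proof is included to keep the argument self-contained. It is a linear version of the theorem of Horn \cite{h} and Rado \cite{r} on unions of independent sets, and a special case of Lov\'asz's formula for the span of general points of given subspaces \cite{l}. In Step (2) the subspaces $q_a\otimes K^d$ are cut by a moving subspace of codimension $k$. Sections of a family of subspaces by a general subspace are studied in \cite{l,rw}, and related incidence varieties occur in rigidity theory \cite{dmr}. It is classical that the order of vanishing of a determinant is at least the corank of the matrix.

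The contribution of this note is the construction in Lemma \ref{determinant}, which we have not found in the literature.

\end{document}
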